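# Likelihood Theory for GLARMA Models of Counts: Asymptotic Normality with Score Residuals and Its Failure with Pearson Residuals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inference in generalized linear autoregressive moving average (GLARMA) models rests on a normal approximation that has been justified only in the simplest cases. We show that its validity depends on how the residuals are scaled. For score residuals and non-negative weights, we treat Poisson and negative binomial models of every order, with covariates. Under a mean-square invertibility condition, for which we give an explicit criterion, the stationary solution is unique and the maximum likelihood estimator is strongly consistent and asymptotically normal. The recursion need not be a contraction. For Pearson residuals the approximation is false. In Poisson models of every order with a positive first weight, the Fisher information is infinite. In the basic one-lag model, under an invertibility condition, the error of the estimator is at most $\exp(-e^{c\sqrt{\log n}})$, and this rate is optimal up to the value of $c$.

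**Keywords:** Asymptotic normality; Ergodicity; GLARMA; Invertibility; Observation-driven models; Time series of counts

## 1. Introduction

Hospital admissions, disease notifications and similar series call for regression models that allow for both discreteness and serial dependence. A standard choice is the GLARMA model of Davis, Dunsmuir and Streett (2003), in which the log conditional mean is a regression term plus an ARMA filter of past residuals. These are usually Pearson or score residuals (Dunsmuir and Scott, 2015), and the latter give a score-driven model in the sense of Creal et al. (2013). Tests and confidence intervals treat the maximum likelihood estimator (MLE) as normal, with covariance equal to the inverse Fisher information. This paper asks whether that is correct.

Little has been proved since the model was introduced. Davis et al. (2003, 2005) studied one moving average lag without covariates. They found a stationary solution for both kinds of residual, and for score residuals they obtained uniqueness and the ingredients of a central limit theorem. Gomtsyan et al. (2020) prove consistency in the latter case. Davis and Liu (2012) developed a general theory for contracting recursions and noted that GLARMA models need not satisfy its assumptions. Later work (Douc et al., 2013; Doukhan and Neumann, 2019; Doukhan et al., 2020; Sim et al., 2021; Armillotta et al., 2022) still relies on contraction that is uniform in the lagged state. So do the invertibility conditions of Straumann and Mikosch (2006), Wintenberger (2013) and Blasques et al. (2018), after averaging over the observations. A GLARMA recursion divides a count by a power of the lagged mean. Its Lipschitz constant therefore grows with the count, and for Pearson residuals it is infinite.

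We obtain opposite answers for the two residuals. For score residuals we prove stationarity, consistency of the global MLE and asymptotic normality, for all orders and from arbitrary initial values. The invertibility condition concerns only the derivative of the recursion along the model's own paths. For Pearson residuals we show that the information is infinite and that, in the basic model, the MLE converges faster than every power of $n$.

The stability proof combines the resetting effect of zero counts, used by Davis et al. (2003), with the weak Harris argument of Hairer, Mattingly and Scheutzow (2011). The consistency proof adapts the covering argument behind the entropy inequality of Ruelle (1978). This lets us avoid assuming that the recursion is stable at wrong parameter values. The distinction between local and global invertibility is discussed for volatility models by Sorokin (2011).

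Section 2 sets up the model and gives its stability properties, and Section 3 contains the likelihood theory for score residuals. Section 4 gives examples and treats Pearson residuals. Appendix A collects moment bounds, and Appendix B contains the proofs.

## 2. Model formulation and stability properties

### 2.1 The conditional distribution

Let $p(y|w)$ be the probability mass function with mean $\mu=e^w$ and variance $\mu+b\mu^2$ that is Poisson when $b=0$ and negative binomial when $b>0$. The constant $b$ is known. With $l(y,w)=\log p(y|w)$,
$$\frac{\partial l}{\partial w}=v(w)(ye^{-w}-1),\qquad v(w)=\frac1{e^{-w}+b}.$$
We write $D(y,w)=\sup_u l(y,u)-l(y,w)\ge0$ for half the deviance.

### 2.2 Model formulation

The covariates $\{z_t\}$ are stationary and ergodic, with values in a compact set $\mathcal Z$. Their first component is 1, and $Ez_tz_t^T$ is nonsingular. The GLARMA$(p,q)$ model is
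$$Y_t|\mathcal F_{t-1}\sim p(\cdot|W_t),\qquad W_t=z_t^T\beta+U_t,\qquad U_t=\sum_{i=1}^p\phi_iU_{t-i}+\sum_{j=1}^q\gamma_je_{t-j},\tag{2.1}$$
where $e_t=(Y_t-\mu_t)/\mu_t^\lambda$ and $\mu_t=e^{W_t}$. The $\sigma$-field $\mathcal F_t$ contains the whole covariate path and the history of the process up to time $t$.

The choice $\lambda=1$ gives the *score residual*, which is the score divided by its information. In the Poisson case $\lambda=1/2$ gives the *Pearson residual*. Until Section 4.2 we take $\lambda=1$, so that $e_t=\xi_t-1$ with $\xi_t=Y_t/\mu_t$.

The coefficients $(\beta,\phi,\gamma)$ are affine functions of a parameter $\theta\in\mathbb R^d$, which allows models with selected lags. Put $\phi(\zeta)=1-\sum\phi_i\zeta^i$ and $\gamma(\zeta)=\sum\gamma_j\zeta^j$, and define weights by
$$\psi(\zeta)=\frac{\gamma(\zeta)}{\phi(\zeta)}=\sum_{j\ge1}\psi_j\zeta^j,\qquad \frac{\gamma(\zeta)}{\phi(\zeta)+\gamma(\zeta)}=\sum_{j\ge1}\pi_j\zeta^j .$$
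We call $\theta$ *admissible* if $\phi(\zeta)\ne0$ for $|\zeta|\le1$ and all $\psi_j\ge0$. Proposition 3 below explains the sign condition.

Let $k=\max(p,q)$, and pad the coefficients with zeros. Let $F$ be the $k\times k$ matrix with first column $(\phi_i)$, ones on the superdiagonal and zeros elsewhere. Let $G=(\gamma_1,\dots,\gamma_k)^T$ and $\iota=(1,0,\dots,0)^T$. Then $U_t=\iota^TX_t$, where
$$X_{t+1}=FX_t+Ge_t=g_t(X_t,\theta),\qquad g_t(x,\theta)=Fx+G\big(Y_te^{-z_t^T\beta-\iota^Tx}-1\big).\tag{2.2}$$
A *stationary solution* is a strictly stationary process $\{(z_t,X_t,Y_t),t\in\mathbb Z\}$ satisfying (2.1) and (2.2).

Let $\mathcal S_\theta$ be the closure of the set of finite sums $\sum_{j\ge0} F^jGu_j$ with all $u_j\ge-1$. It is convex, contains $0$ and is preserved by $g_t$. For admissible $\theta$ and $X_t\in\mathcal S_\theta$,
$$W_t\ge\underline w:=\min_{z\in\mathcal Z}z^T\beta-\psi(1).$$

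### 2.3 Invertibility

The derivative of $g_t$ in $x$ along the process is $A_t=F-\xi_tG\iota^T$. Put $M_m=A_m\cdots A_1$. An admissible $\theta$ is *mean-square invertible* if, for some $m$,
$$\sup E_\theta\det(I+M_m^TM_m)<2,\tag{2.3}$$
where the supremum is over initial states in $\mathcal S_\theta$ and covariate values in $\mathcal Z$. For $k=1$ this reads $\sup E_\theta M_m^2<1$.

**Proposition 1.** *Let $\theta$ be admissible.*

*(a) It is mean-square invertible if*
$$(b+e^{-\underline w})\sum_{j\ge1}\pi_j^2<1.\tag{2.4}$$

*(b) If $b>0$ and $b\sum\pi_j^2\ge1$, then in the model started at $X_1=0$ the Fisher information per observation about the intercept is unbounded.*

Thus for the negative binomial model the criterion is sharp up to the term $e^{-\underline w}$, which is small when the counts are large.

From now on the data are generated at $\theta_0$. The state is not observed, so one fixes an arbitrary $\tilde x\in\mathbb R^k$ and computes the filter
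$$\tilde X_1(\theta)=\tilde x,\qquad\tilde X_{t+1}(\theta)=g_t(\tilde X_t(\theta),\theta),\qquad\tilde W_t(\theta)=z_t^T\beta+\iota^T\tilde X_t(\theta).$$
Given a compact set $\Theta\ni\theta_0$ of admissible parameters, let
$$R_t(\delta)=\sup\{|\tilde X_t(\theta)-X_t|:\theta\in\Theta,\ |\theta-\theta_0|\le\delta\}.$$

**Lemma 1.** *Let $\theta_0$ be mean-square invertible. Suppose that either the covariates and $X_1\in\mathcal S_{\theta_0}$ are fixed, or the process is a stationary solution. Then there are $s\in(2,3)$, $\alpha<1$, $\delta_0>0$ and $C$ such that*
$$\|\min\{R_t(\delta),1\}\|_s\le C(\delta+\alpha^t),\qquad t\ge1,\quad 0\le\delta\le\delta_0 .$$

At a wrong parameter the filter may repeatedly lose track of the true state. The lemma bounds the probability of this at large times by $C\delta^s$. Since $s>2$, this is negligible against the curvature of the likelihood.

### 2.4 Strict stationarity and ergodicity

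**Proposition 2.** *If $\theta_0$ is mean-square invertible, the model has a stationary solution, unique in law. It is ergodic, and $X_t$ is a measurable function of the covariates and $Y_{t-1},Y_{t-2},\dots$. If the intercept is the only covariate, $\{Y_t\}$ is absolutely regular.*

## 3. Likelihood inference

Let $Y_1,\dots,Y_n$ come from the stationary solution. Let $\hat\theta_n$ be any measurable maximizer over $\Theta$ of
$$\ell_n(\theta)=\sum_{t=1}^nl(Y_t,\tilde W_t(\theta)).$$
We use the following conditions.

- **(A0)** $\Theta$ is compact and $\theta_0$ is an interior point.
- **(A1)** Every $\theta\in\Theta$ is mean-square invertible.
- **(A2)** The map $\theta\mapsto(\beta,\psi_1,\psi_2,\dots)$ takes its value at $\theta_0$ nowhere else in $\Theta$, and its derivative at $\theta_0$ is injective.

Condition (A1) refers to each parameter under its own law, so it can be checked from (2.4) without knowing $\theta_0$. For the full parametrization, (A2) follows from the usual ARMA condition at $\theta_0$: the polynomials $\phi$ and $\gamma\not\equiv0$ have no common zero, and $(\phi_p,\gamma_q)\ne(0,0)$.

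**Theorem 1.** *Under (A0)–(A2), $\hat\theta_n\to\theta_0$ almost surely, for every initial value $\tilde x$.*

Let $\dot X_t$ be the stationary solution of $\dot X_{t+1}=A_t\dot X_t+B_t$, where $B_t=\partial_\theta g_t(X_t,\theta_0)$. Define the row vector $\dot W_t=\partial_\theta(z_t^T\beta)+\iota^T\dot X_t$.

**Theorem 2.** *Under (A0)–(A2), the matrix $\Omega=E\{v(W_t)\dot W_t^T\dot W_t\}$ is finite and nonsingular, and*
$$\sqrt n(\hat\theta_n-\theta_0)\stackrel{\mathcal L}{\longrightarrow}N(0,\Omega^{-1}),\qquad 2\{\ell_n(\hat\theta_n)-\ell_n(\theta_0)\}\stackrel{\mathcal L}{\longrightarrow}\chi^2_d .$$

Standard errors can be read from the curvature of $\ell_n$. By expansion (B.8) below, $2\ell_n(\hat\theta_n)-\ell_n(\hat\theta_n+u/\sqrt n)-\ell_n(\hat\theta_n-u/\sqrt n)$ converges in probability to $u^T\Omega u$ for each $u$.

## 4. Examples

### 4.1 Score residuals

*Example 1.* If all $\phi_i$ and $\gamma_j$ are non-negative and $\sum\phi_i<1$, the parameter is admissible. Under (A0) and (A2), Theorems 1 and 2 then apply to any compact set on which (2.4) holds.

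*Example 2.* Let $W_t=\beta+U_t$ and $U_{t+1}=\phi U_t+\gamma e_t$, with $0\le\phi<1$ and $\gamma>0$. Then (2.4) becomes
$$(\phi-\gamma)^2+\gamma^2\big\{b+e^{\gamma/(1-\phi)-\beta}\big\}<1 .$$
This has the form of the moment condition that Wintenberger (2013) imposes, in addition to uniform contraction, for EGARCH(1,1). For the Poisson model with $\phi=0.9$ and $\gamma=0.3$, it holds whenever $e^\beta\ge3$. Yet the Lipschitz constant of $g_t$ on $\mathcal S_\theta$ exceeds 5 whenever $Y_t\ge e^\beta$.

### 4.2 Pearson residuals

In this subsection $b=0$ and the model starts at $X_1=0$, which is the usual convention. The first result shows that, once $\gamma_1>0$, the restrictions made so far are needed even for the counts to have a mean.

**Proposition 3.** *Consider the Poisson model (2.1) of any order, with $\gamma_1>0$.*

*(a) If $1/2\le\lambda<1$, then $EY_t=\infty$ for $t\ge4$, and the Fisher information about the intercept is infinite for every sample size $n\ge4$.*

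*(b) If $\lambda=1$ and $\psi_i<0$ for some $i$, then $EY_t=\infty$ for $t\ge i+2$.*

*In both cases every stationary solution has $EY_t=\infty$.*

The cause of (a) is a short run of counts. A large count followed by a zero pushes the mean close to zero. A count of one then produces a huge residual, and the next mean is enormous. A Poisson count with an enormous mean reveals its log mean almost exactly.

To see the effect on estimation, consider the basic model of Davis et al. (2003),
$$W_1=\beta,\qquad W_{t+1}=\beta+\gamma\,\frac{Y_t-\mu_t}{\sqrt{\mu_t}},\qquad\theta=(\beta,\gamma).\tag{4.1}$$
Let $P^n_\theta$ be the law of $(Y_1,\dots,Y_n)$. Let $\hat\theta_n$ maximize the exact likelihood over a compact rectangle $\Theta\subset\mathbb R\times(0,\infty)$ containing $\theta_0$.

**Theorem 3.** *Suppose that $0<\gamma_0<e^{-\beta_0/2}$. There are constants $0<c<C$ with the following properties.*

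*(a) Almost surely, $|\hat\theta_n-\theta_0|\le\exp(-e^{c\sqrt{\log n}})$ for all large $n$. In particular, $n^a(\hat\theta_n-\theta_0)\to0$ for every $a$.*

*(b) The total variation distance between $P^n_\theta$ and $P^n_{\theta_0}$ tends to zero, uniformly over $|\theta-\theta_0|\le\exp(-e^{C\sqrt{\log n}})$.*

By (a), the MLE has no nondegenerate root-$n$ limit. By (b), no estimator can improve on its rate, uniformly near $\theta_0$, except in the constant. The hypothesis is an invertibility condition: $\gamma e^{\beta/2}$ is the moving average coefficient of the linearized model.

*Remark.* When $\gamma_0$ is small, the runs behind Theorem 3 appear only in extremely long series. The theorem therefore does not contradict simulations in which the normal approximation looks adequate. We have not determined the rate for Pearson models of higher order or outside this range of $\gamma_0$. Nor do we claim that (2.3) is necessary for Theorem 2.

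## Appendix A. Moment bounds

The constants $c,C>0$ may change from line to line, and $\|\cdot\|_\nu$ is the $L^\nu$ norm. In (P2)–(P4), $\lambda=1$ and the parameters are admissible.

**(P1)** If $Y\sim p(\cdot|w)$, Chernoff's bound for each tail gives $P\{D(Y,w)>x\}\le2e^{-x}$. In the Poisson case, $D(y,w)\ge(\sqrt y-e^{w/2})^2$. Within a bounded distance of $w$, the first three derivatives of $l(y,\cdot)$ are $O\{(1+ye^{-w})v(w)\}$.

**(P2)** If $X_1\in\mathcal S_\theta$, so are all later states. A stationary solution also lives in $\mathcal S_\theta$, since $X_t-F^nX_{t-n}\in\mathcal S_\theta$ and $F^nX_{t-n}\to0$ in probability. In both cases $W_t\ge\underline w$.

The conditional moment generating function of $\xi_t$ at $a>0$ is
$$\exp\{\mu_t(e^{a/\mu_t}-1)\}\qquad\text{or}\qquad\{1-b\mu_t(e^{a/\mu_t}-1)\}^{-1/b}.$$
Both decrease in $\mu_t$. Hence it is bounded for small $a$, and for every $a$ if $b=0$. Since $|X_t|$ is at most a constant plus a geometrically weighted sum of past $\xi$'s, Jensen's inequality gives the same conclusion for $\sup_tEe^{a|X_t|}$.

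It follows that $Y_t$ has a bounded moment of some positive order. Because $v(w)\le\min(e^w,1/b)$, the variable
$$\kappa_t=|X_t|+(1+\xi_t)\{1+v(W_t)\}+D(Y_t,W_t)$$
has bounded moments of all orders.

**(P3)** The residuals of the filter are at least $-1$ and the weights are non-negative. Hence, uniformly on a compact $\Theta$ and for some $\rho<1$,
$$\tilde W_t(\theta)\ge-C,\qquad|\tilde X_t(\theta)|\le C\Big(1+\sum_{j=1}^{t-1}\rho^jY_{t-j}\Big).$$

**(P4)** We have $\det(I+M^TM)-1=\sum_{j=1}^k\|\wedge^jM\|_{\rm HS}^2$, where $\wedge^jM$ is the $j$th exterior power. This quantity is submultiplicative and dominates $\|M\|^2$. By the Markov property and (P2), condition (2.3) implies that its expectation at $M_m$ tends to zero geometrically, uniformly in the initial state and covariates. In particular,
$$\Gamma_\theta:=\sup_m\,\sup E_\theta\det(I+M_m^TM_m)<\infty .$$

For a large fixed $m$, the second moment of $\|M_m\|$ is uniformly below $1/2$ and its fourth moment is bounded. By Hölder's inequality and iteration, there are $s_0\in(2,3)$ and $\alpha<1$ with
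$$E(\|A_{t+j-1}\cdots A_t\|^{s_0}\mid\mathcal F_{t-1})\le C\alpha^{s_0j}.$$
Consequently, suppose that $|u_{t+1}-A_tu_t|\le\bar u_t$, where $\bar u_t$ is $\mathcal F_t$-measurable and $u_1$ is $\mathcal F_0$-measurable. Then for $1\le\nu\le s_0$,
$$\|u_t\|_\nu\le C\alpha^t\|u_1\|_\nu+C\sum_{j<t}\alpha^{t-j}\|\bar u_j\|_\nu.\tag{A.1}$$
The underlying bound is pathwise, so (A.1) also holds for the supremum over a family of such sequences with the same $\bar u_t$.

## Appendix B. Proofs

### B.1. Proof of Proposition 1

(a) Let $\bar F=F-G\iota^T$. Then
$$A_t=\bar F-e_tG\iota^T,\qquad\det(I-\zeta\bar F)=\phi(\zeta)+\gamma(\zeta),\qquad\pi_j=\iota^T\bar F^{j-1}G.$$
A zero of $\phi+\gamma$ in the closed unit disc would not be a zero of $\gamma$, and would force $\sum\pi_j^2=\infty$. So $\bar F$ has spectral radius less than one.

Put $Q=\sum_{j\ge0}(\bar F^j)^T(\iota\iota^T+\eta I)\bar F^j$ and $\sigma^2=b+e^{-\underline w}$. By (2.4), $\sigma^2G^TQG\le1$ for small $\eta>0$. The conditional variance of $e_t$ is at most $\sigma^2$, so for some $\rho<1$,
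$$E(A_t^TQA_t|\mathcal F_{t-1})\le\bar F^TQ\bar F+\iota\iota^T=Q-\eta I\le\rho Q .$$

Measure lengths and volumes with $Q$. Any $j$-dimensional subspace has an orthonormal basis $u_1,\dots,u_j$ with $\iota^Tu_i=0$ for $i\ge2$. For these $i$ we have $|A_tu_i|=|\bar Fu_i|\le1$. Hence $A_t$ multiplies squared volume in the subspace by at most $|A_tu_1|^2$, whose conditional mean is at most $\rho$. Iterating gives $E\|\wedge^jM_m\|^2_{\rm HS}\le C\rho^m$ for every $j\ge1$, and (2.3) follows.

(b) The derivative $u_t$ of $W_t$ in the intercept satisfies $u_t=1-\sum_{j<t}\psi_j(1+e_{t-j})u_{t-j}$. Equivalently,
$$u_t=a_t-\sum_{j<t}\pi_je_{t-j}u_{t-j},\qquad\sum_t a_t\zeta^t=\frac{\zeta}{(1-\zeta)\{1+\psi(\zeta)\}}.$$
The terms are orthogonal, so $Eu_t^2\ge a_t^2+b\sum_{j<t}\pi_j^2Eu_{t-j}^2$.

Suppose the information per observation is bounded. Since $v(W_t)\ge v(\underline w)$, we get $\sum x^tEu_t^2\le C/(1-x)$ for $0<x<1$. The preceding inequality and Cauchy–Schwarz give
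$$1-b\sum\pi_j^2x^j\ge c(1-x)\sum a_t^2x^t\ge\frac{cx^2}{\{1+\psi(x)\}^2}.$$
Letting $x\uparrow1$ yields $b\sum\pi_j^2<1$. ∎

### B.2. Proof of Lemma 1

Use a norm in which $\|F\|\le\rho<1$ for all $\theta$ near $\theta_0$. Write $R_t=R_t(\delta)$, and let $E_t$ denote expectation given $\mathcal F_{t-1}$.

*Step 1: a drift bound.* By (P3),
$$R_{t+1}\le\rho R_t+CY_t+C\delta(1+|X_t|).\tag{B.1}$$
Put $V_t=e^{a|X_t|}+R_t^{a'}$, with $a$ small and $a'$ much smaller. Then (B.1) and (P2) give $E_tV_{t+1}\le\rho^{a'}R_t^{a'}+Ce^{\rho a|X_t|}$. Hence there are $\rho_1<1$ and $C_1$ with
$$E_tV_{t+n}\le\rho_1V_t+C_1\quad\text{for all }n\ge1.\tag{B.2}$$
In particular, $\sup_tEV_t<\infty$.

*Step 2: contraction near the true state.* Let $\Delta_t=\tilde X_t(\theta)-X_t$ and $\varepsilon_t=\delta(1+|X_t|)$. If $R_t\le1$, Taylor's theorem gives
$$|\Delta_{t+1}-A_t\Delta_t|\le C(1+\xi_t)(R_t^2+\varepsilon_t).$$
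Fix $m$ and put $H=\prod_{u=t}^{t+m-1}(1+\xi_u)$. Within this block $\varepsilon_u\le CH\varepsilon_t$, and $R_u\le CH^2(R_t+\varepsilon_t)$ as long as the earlier values do not exceed 1. Therefore
$$\min(R_{t+m},1)\le\|A_{t+m-1}\cdots A_t\|R_t+CH^5(R_t^2+\varepsilon_t).$$
Indeed, if the bound $CH^2(R_t+\varepsilon_t)$ is at most 1, this follows by iterating the Taylor bound. Otherwise the last term exceeds 1, once its constant is large enough.

By (P4), choose $m$ so that the matrix product has conditional $L^{s_0}$ norm at most $1/4$. By (P2), choose $\epsilon\le1$ so that $\epsilon CH^5$ also has conditional norm at most $1/4$. Put $d_t=\min(R_t/\epsilon,1)$.

The conditional $L^{s_0}$ norm of $d_{t+m}$ is at most $d_t/2+C\varepsilon_t$ if $d_t<1$, and trivially at most $d_t$ if $d_t=1$. By Minkowski's inequality, for each multiple $n$ of $m$,
$$(E_td_{t+n}^{s_0})^{1/s_0}\le d_t/2+C_n\varepsilon_t\quad\text{if }d_t<1.\tag{B.3}$$

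*Step 3: a run of zeros.* Let $K=2C_1/(1-\rho_1)$ and suppose $V_t\le K$. If $Y_t=\dots=Y_{t+n-1}=0$, the true states stay in a bounded set that does not depend on $n$. Then (B.1) gives $R_{t+n}\le C(\rho^n+\delta)$.

Fix a multiple $n$ of $m$, and $\delta_0$, so that this is at most $\epsilon/2$. The run has conditional probability at least some $p_0>0$, so
$$E_td_{t+n}^{s_0}\le1-p_0/2\quad\text{if }V_t\le K.\tag{B.4}$$

*Step 4: combining the bounds.* Choose $\eta>0$ with $s=(1-\eta)s_0>2$. For a small $\eta'>0$, put $\Phi_t=d_t^s(1+\eta'V_t)^\eta$. By Hölder's inequality and (B.2),
$$E_t\Phi_{t+n}\le(E_td_{t+n}^{s_0})^{1-\eta}(1+\eta'\rho_1V_t+\eta'C_1)^\eta .$$
There are three cases.

- If $d_t<1$, (B.3) bounds this by $\frac12(1+\eta'C_1)^\eta\Phi_t+C\delta^sV_t$.
- If $d_t=1$ and $V_t\le K$, (B.4) bounds it by $(1-p_0/2)^{1-\eta}(1+\eta'C_1)^\eta\Phi_t$.
- If $d_t=1$ and $V_t>K$, it is at most $\{(1+\eta'\rho_2K)/(1+\eta'K)\}^\eta\Phi_t$, where $\rho_2=(1+\rho_1)/2$.

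For small $\eta'$, all three multipliers of $\Phi_t$ are less than one. Hence $E\Phi_{t+n}\le\alpha'E\Phi_t+C\delta^s$ with $\alpha'<1$. Since $E\Phi_1,\dots,E\Phi_n$ are bounded, iteration proves the lemma. ∎

### B.3. Proof of Proposition 2

The pair formed by the shifted covariate path and $X_t$ is a Feller Markov chain, and it is tight by (P2). The Krylov–Bogoliubov argument gives a stationary solution. For any stationary solution, Lemma 1 with $\delta=0$ shows that the filter started at time $t-n$ converges in probability to $X_t$ as $n\to\infty$. This gives the measurability statement.

Fix the covariates, and let $P_x$ be the law of $(Y_1,Y_2,\dots)$ when $X_1=x\in\mathcal S_{\theta_0}$. We use the Kabanov–Liptser–Shiryaev theorem (Shiryaev, 1996, Chapter VII, §6). It concerns two laws that are equivalent on every finite horizon. If the squared Hellinger distances between their one-step conditional distributions are summable almost surely under the first law, then the first is absolutely continuous with respect to the second.

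Under $P_{x'}$ the conditional law of $Y_t$ is $p(\cdot|\tilde W_t)$, with $\tilde x=x'$. Under $P_x$, Lemma 1 and Borel–Cantelli show that $\tilde W_t-W_t\to0$ exponentially fast, while $v(W_t)$ grows subexponentially by (P2). The squared Hellinger distances are eventually at most $Cv(W_t)(\tilde W_t-W_t)^2$, and so are summable. Thus all the laws $P_x$ are equivalent.

Let $B$ be an invariant event of $\{(z_t,Y_t)\}$ in a stationary solution. Up to null sets it belongs to both the past and the future. So $1_B=P(B|\mathcal F_0)=P_{X_1}(B)$ almost surely. By equivalence, this value does not depend on $X_1$. Hence $B$ is an invariant event of the covariates, and is trivial. Every stationary solution is therefore ergodic. A mixture of two different ones would not be ergodic, which proves uniqueness.

Finally, suppose there are no covariates. The stationary law $P$ is equivalent to each $P_x$; let $f_x=dP_x/dP>0$. If $B$ is a tail event with $P(B)>0$, then for every $\eta>0$,
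$$P(B|\mathcal F_{t-1})\ge\eta\,\{P(B)-P(f_x<\eta)\}\big|_{x=X_t}.$$
The right side exceeds $\eta P(B)/2$ with a probability that does not depend on $t$ and tends to one as $\eta\downarrow0$. The left side tends to $1_B$, so $P(B)=1$.

The tail is thus trivial, and the reverse martingale theorem gives $E|E(f_x|Y_n,Y_{n+1},\dots)-1|\to0$. Integrating over the law of $X_1$ gives absolute regularity. ∎

### B.4. Proof of Theorem 1

*Step 1: a stationary limit of the fitted filters.* By Lemma 1, (P1) and the ergodic theorem, almost surely
$$n^{-1}\sum_{t\le n}D(Y_t,\tilde W_t(\theta_0))\to ED(Y_1,W_1).$$
Fix a sample path for which this holds and for which the empirical distributions of the shifted data converge to the stationary law. We also require the empirical distribution of $\sum_j\rho^jY_{t-j}$ to converge. Let $\hat\theta_n\to\theta^*$ along a subsequence. We show that $\theta^*=\theta_0$.

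Take the empirical distribution of the first $n$ shifts of the sequence $(z_t,X_t,Y_t,\tilde X_t(\hat\theta_n))$, padding the last component with $\tilde x$ for $t\le0$. These distributions are tight by (P3). A weak limit is the law of a stationary process $(z_t,X_t,Y_t,X_t^*)$ whose first three components have the true law, and which satisfies $X^*_{t+1}=g_t(X_t^*,\theta^*)$.

As in (P2) and (P3), $X_t^*\in\mathcal S_{\theta^*}$ and $E\log(1+|X_t^*|)<\infty$. Put $W_t^*=z_t^T\beta^*+\iota^TX_t^*$. Since $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0)$ and $D$ is non-negative and continuous,
$$ED(Y_1,W_1^*)\le ED(Y_1,W_1).\tag{B.5}$$

The usual Kullback–Leibler argument does not apply here, because $X_t^*$ may depend on future counts. We therefore bound that dependence. Let $\mathcal F_t$ be generated by the covariates and $Y_u$, $u\le t$. Let $I_m$ be the conditional mutual information between $X_1^*$ and $(Y_1,\dots,Y_m)$ given $\mathcal F_0$.

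*Step 2: dependence on the future requires expansion.* Let $[x]$ be the dyadic cube of side $\epsilon$ containing $x$. The entropy $H([X_1^*])$ is finite because of the logarithmic moment. By stationarity, the conditional information between $[X_1^*]$ and $(Y_1,\dots,Y_m)$ is
$$H([X_1^*]\,|\,\mathcal F_0)-H([X_1^*]\,|\,\mathcal F_m)=H([X^*_{m+1}]\,|\,\mathcal F_m)-H([X_1^*]\,|\,\mathcal F_m).$$
This is at most $H([X_{m+1}^*]\,|\,[X_1^*],\mathcal F_m)\le E\log N_\epsilon$. Here $N_\epsilon$ counts the cubes that meet the image of $[X_1^*]\cap\mathcal S_{\theta^*}$ under the $m$-step filter at $\theta^*$.

On $\mathcal S_{\theta^*}$ this map has Lipschitz constant at most $\prod_{t\le m}C(1+Y_t)$. So $\log N_\epsilon$ has an integrable bound that does not depend on $\epsilon$. Let $M^*$ be the derivative of the map at $X_1^*$. As $\epsilon\to0$, the image lies within $o(\epsilon)$ of an ellipsoid whose semi-axes are $\sqrt k\,\epsilon$ times the singular values of $M^*$. Hence $\limsup N_\epsilon\le C_k\det(I+M^{*T}M^*)^{1/2}$, with $C_k$ depending only on $k$.

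The quantized information increases to $I_m$, so Fatou's lemma gives
$$I_m\le\log C_k+\tfrac12E\log\det(I+M^{*T}M^*)<\infty.\tag{B.6}$$

*Step 3: expansion requires dependence on the future.* Consider three random laws for $(Y_1,\dots,Y_m)$:

- $\bar P$, the conditional law given $\mathcal F_0$ and $X_1^*$;
- $P^0$, the conditional law given $\mathcal F_0$, with mass function $\prod p(y_t|W_t)$;
- $P^*$, the law of the model with parameter $\theta^*$ started at $X_1^*$, with mass function $\prod p(y_t|W_t^*)$.

Then $I_m=E\,\mathrm{KL}(\bar P\|P^0)$. By (B.5),
$$K_m:=E\,\mathrm{KL}(\bar P\|P^*)=I_m+m\{ED(Y_1,W_1^*)-ED(Y_1,W_1)\}\le I_m .$$
Under $P^*$, the matrix $M^*$ is the product $M_m$ of the model at $\theta^*$. The Donsker–Varadhan inequality $E_{\bar P}f\le\mathrm{KL}(\bar P\|P^*)+\log E_{P^*}e^f$, together with (P4), gives
$$E\log\det(I+M^{*T}M^*)\le K_m+\log\Gamma_{\theta^*}.$$
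Substituting in (B.6), we obtain
$$K_m\le I_m\le2\log C_k+\log\Gamma_{\theta^*}\quad\text{for every }m.$$

*Step 4: identification.* Let $\bar p_t$ be the law of $Y_t$ given $\mathcal F_{t-1}$ and $X_1^*$. By the chain rule, Pinsker's inequality and stationarity,
$$I_m+K_m=\sum_{t=1}^mE\big\{\mathrm{KL}(\bar p_t\|p(\cdot|W_t))+\mathrm{KL}(\bar p_t\|p(\cdot|W_t^*))\big\}\ge m\,E\|p(\cdot|W_1)-p(\cdot|W_1^*)\|_{\rm TV}^2 .$$
The left side is bounded in $m$, so $W_t^*=W_t$ almost surely. The two recursions then have the same residuals, and
$$z_t^T(\beta^*-\beta_0)+\sum_{j\ge1}\{\psi_j(\theta^*)-\psi_j(\theta_0)\}e_{t-j}=0 .$$
The terms are orthogonal in $L^2$, so each vanishes. By (A2), $\theta^*=\theta_0$. ∎

### B.5. Proof of Theorem 2

*Step 1: expansion of the filter.* Write $\theta=\theta_0+h$ with $|h|\le\delta\le\delta_0$, and put $\tau_t=\delta+\alpha^t$. We may increase $\alpha<1$ finitely many times. Define
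$$\Delta_t=\{\tilde X_t(\theta)-X_t\}1_{\{R_t\le1\}},\qquad\bar R_t=\min(R_t,1)+\delta,\qquad L_t=\bar R_t+\delta|\dot X_t| .$$
By (A.1), $\dot X_t\in L^s$. By Lemma 1, $\|L_t\|_s\le C\tau_t$.

Let $Q_t$ be the quadratic term in the Taylor expansion of $g_t$ at $(X_t,\theta_0)$. Let $\ddot X_t[h]$, a quadratic form in $h$, be the stationary solution of
$$\ddot X_{t+1}[h]=A_t\ddot X_t[h]+Q_t(\dot X_th,h).$$
By (A.1), its coefficients lie in $L^\nu$ for $1\le\nu<s/2$. We have
$$\begin{aligned}\Delta_{t+1}&=A_t\Delta_t+B_th+O\{\kappa_t(\bar R_t^2+\bar R_{t+1}^2)\},\\ \Delta_{t+1}&=A_t\Delta_t+B_th+Q_t(\Delta_t,h)+O\{\kappa_t(\bar R_t^3+\bar R_{t+1}^3)\}.\end{aligned}$$
If $R_t$ and $R_{t+1}$ are both at most 1, this is Taylor's theorem. Otherwise all the explicit terms are $O(\kappa_t)$ and $\max(\bar R_t,\bar R_{t+1})\ge1$.

Let $r_t$ and $r_t'$ be the suprema over $|h|\le\delta$ of $|\Delta_t-\dot X_th|$ and $|\Delta_t-\dot X_th-\ddot X_t[h]|$. The first expansion and (A.1) give $\|r_t\|_\nu\le C\tau_t^2$ for $1\le\nu<s/2$.

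Fix $\epsilon\in(0,s-2)$. Since $r_t\le L_t$, we have $r_tL_t\le r_t^\epsilon L_t^{2-\epsilon}$. Also $\bar R_t^3\le C\bar R_t^{2+\epsilon}$. By Hölder's inequality,
$$\|r_tL_t\|_\nu+\|\bar R_t^3\|_\nu\le C\tau_t^{2+\epsilon},\qquad1\le\nu<s/(2+\epsilon).$$
Moreover, $|Q_t(\Delta_t,h)-Q_t(\dot X_th,h)|\le C\kappa_tr_tL_t$. The second expansion and (A.1) now give $\|r_t'\|_\nu\le C\tau_t^{2+\epsilon}$ for the same range of $\nu$.

*Step 2: expansion of the likelihood.* Let $l_t'$ and $l_t''$ be the derivatives of $l(Y_t,\cdot)$ at $W_t$, and put
$$T_t(h)=l_t'\,(\dot W_th+\iota^T\ddot X_t[h])+\tfrac12l_t''\,(\dot W_th)^2,\qquad\mathcal E_t(\delta)=C\kappa_t(r_t'+r_tL_t+\bar R_t^3).$$
Then $E\mathcal E_t(\delta)\le C\tau_t^{2+\epsilon}$, and
$$l(Y_t,\tilde W_t(\theta))-l(Y_t,W_t)-T_t(h)\le\mathcal E_t(\delta).\tag{B.7}$$
If $R_t\le1$, Taylor's theorem gives (B.7), even with an absolute value on the left. If $R_t>1$, then $\Delta_t=0$, and the same calculation bounds $|T_t(h)|$ by a multiple of $\mathcal E_t(\delta)$. In that case the difference of log-likelihoods is at most $D(Y_t,W_t)\le\kappa_t\bar R_t^3$.

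Put $S_n=\sum_{t\le n}l_t'\dot W_t^T$. We have $E(l_t'|\mathcal F_{t-1})=0$ and $E(l_t''|\mathcal F_{t-1})=-v(W_t)$. The moment bounds of Step 1 show that $\Omega$ is finite and justify the ergodic theorem, which gives
$$\sum_{t\le n}T_t(h)=h^TS_n-\tfrac n2h^T\Omega_nh,\qquad\Omega_n\to\Omega\quad\text{a.s.}$$
The central limit theorem for stationary ergodic martingale differences (Billingsley, 1961) gives $S_n/\sqrt n\stackrel{\mathcal L}{\to}N(0,\Omega)$.

*Step 3: uniformity in $h$.* Fix an integer $t_0$ and $\bar\delta\le\delta_0$. With $\delta_i=2^in^{-1/2}$, $i\ge0$, set
$$\Xi=\sum_{i:\,\delta_i\le\bar\delta}4^{-i}\sum_{t_0<t\le n}\mathcal E_t(\delta_i),\qquad\text{so that}\qquad E\,\Xi\le C(\bar\delta^{\,\epsilon}+\alpha^{t_0}).$$
For every $|h|\le\bar\delta/2$, the sum over $t_0<t\le n$ of the left side of (B.7) is at most $\Xi(1+4n|h|^2)$.

For $|h|\le K/\sqrt n$ with $K\ge1$, this bound is two-sided unless $R_t(2K/\sqrt n)>1$ for some $t_0<t\le n$. By Lemma 1, that event has probability at most $C(\alpha^{t_0}+K^sn^{1-s/2})$.

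The first $t_0$ terms of $\ell_n$ are continuous in $\theta$. Subtract the case $h=0$, and then let $t_0\to\infty$ and $\bar\delta\to0$. For any random $h_n\to0$ in probability, we obtain
$$\ell_n(\theta_0+h_n)-\ell_n(\theta_0)\le h_n^TS_n-\tfrac n2h_n^T\Omega h_n+o_P(1+n|h_n|^2),\tag{B.8}$$
with equality if $\sqrt n\,h_n=O_P(1)$.

*Step 4: conclusion.* Suppose $h^T\Omega h=0$. Then $\dot W_th=0$ for all $t$, so the derivative of the residuals in the direction $h$ vanishes. It follows that
$$0=\dot W_th=z_t^T\partial_h\beta+\sum_j(\partial_h\psi_j)e_{t-j}.$$
Orthogonality and (A2) give $h=0$, so $\Omega$ is nonsingular.

Apply (B.8) to $\hat h=\hat\theta_n-\theta_0$, which tends to zero by Theorem 1, and apply it with equality to $h^*=\Omega^{-1}S_n/n$. Since $\ell_n(\hat\theta_n)\ge\ell_n(\theta_0+h^*)$,
$$n(\hat h-h^*)^T\Omega(\hat h-h^*)\le o_P(1+n|\hat h|^2).$$
Hence $\sqrt n(\hat h-h^*)\to0$ in probability. Both limits now follow from (B.8) and the central limit theorem for $S_n$. ∎

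### B.6. Proof of Proposition 3

The bounds on the means below hold from any initial state. By the Markov property, they therefore apply at all later times and to stationary solutions. Note that $\psi_1=\gamma_1>0$.

(a) Consider the event $(Y_1,Y_2,Y_3)=(y,0,1)$ as $y\to\infty$. On it $W_2\asymp y$, so $K=\mu_2^{1-\lambda}$ grows exponentially in $y$. Next, $W_3=-\gamma_1K+O(y)$, and hence $W_4\ge e^{cK}$. The event has probability at least $\exp(-K^C)$. Therefore $EY_4\ge\exp(e^{cK}-K^C)\to\infty$.

The derivative of $W_t$ in the intercept satisfies
$$u_t=1-\sum_{j<t}\psi_jc_{t-j}u_{t-j},\qquad c_t=\lambda Y_t\mu_t^{-\lambda}+(1-\lambda)\mu_t^{1-\lambda}.$$
On the event, $c_1\asymp y$, $c_2\asymp K$ and $c_3\ge e^{cK}$. Thus $|u_2|\asymp y$, $|u_3|\asymp yK$ and $|u_4|\to\infty$. It follows that $E\mu_4u_4^2=\infty$.

(b) From any state, $|e_t|\le2$ has conditional probability at least $e^{-1}$. To see this, use $Y_t=0$ if $\mu_t\le1$, and Chebyshev's inequality otherwise.

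Take $Y_1=y$, then $|e_t|\le2$ for $2\le t\le i$, and then $Y_{i+1}=1$. On this event $-W_{i+1}\asymp y$ and $W_{i+2}\ge e^{cy}$. Its probability is at least $e^{-Cy^2}$, so $EY_{i+2}=\infty$. ∎

### B.7. Proof of Theorem 3

Write $h=\theta-\theta_0$, $\Delta_t=\tilde W_t(\theta)-W_t$ and
$$f_y(w;\theta)=\beta+\gamma(ye^{-w/2}-e^{w/2}).$$
Here $\tilde W_t(\theta_0)=W_t$. The residual $e_t$ has conditional mean 0 and variance 1. So $W_{t+1}$ lies in $J=[\beta_0-2\gamma_0,\beta_0+2\gamma_0]$ with conditional probability at least $3/4$, whatever the past.

Define
$$4\chi=-\log(\gamma_0e^{\beta_0/2})>0,\qquad\chi_0=\min(1,2\chi),\qquad a_t=\gamma_0e^{W_t/2}(1+\xi_t)/2 .$$
Since $|\partial_wf_{Y_t}(W_t+u;\theta_0)|\le a_te^{|u|/2}$, we have $|\Delta_{t+1}|\le e^\chi a_t|\Delta_t|+C(1+a_t)|h|$ whenever $|\Delta_t|\le\chi_0$. As long as that condition holds,
$$|\Delta_{j+1}|\le\Pi_{1,j}|\Delta_1|+C|h|\sum_{i=1}^{j+1}\Pi_{i,j},\qquad\Pi_{i,j}=\prod_{t=i}^je^\chi a_t.\tag{B.9}$$
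Let $\omega_t$ be $\log(1+\xi_t)$ minus its conditional mean. That mean is at most $\log2$ by Jensen's inequality, so
$$\log(e^\chi a_t)\le-3\chi+\gamma_0e_{t-1}/2+\omega_t.\tag{B.10}$$
Both $e_t$ and $\omega_t$ are martingale differences with conditional variance at most 1; for $\omega_t$, use $\log^2(1+x)\le x$.

**Proof of (a).** Call $\theta\in\Theta$ *plausible* if $\ell_n(\theta)\ge\ell_n(\theta_0)$. By (P1), almost surely $\sum_{t\le n}D(Y_t,W_t)\le n^2$ for all large $n$. The same bound then holds for every plausible $\theta$, and (P1) gives
$$|e^{\tilde W_t(\theta)/2}-e^{W_t/2}|\le2n,\qquad t\le n.\tag{B.11}$$

*Step 1: a run that determines $\Delta_t$.* Suppose $W_t$ lies in a fixed compact interval. Let $K$ be the largest integer with $\exp f_K(W_t;\theta_0)\le(\log n)/10$, so that $K\asymp\log\log n$.

If $(Y_t,Y_{t+1},Y_{t+2})=(K,0,1)$, then
$$\mu_{t+1}\asymp\log n,\qquad-W_{t+2}\asymp\sqrt{\log n},\qquad W_{t+3}\ge4e^{c\sqrt{\log n}}.$$
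This run has conditional probability at least $e^{-K^2}n^{-1/10}e^{-C\sqrt{\log n}}\ge n^{-1/5}$. By (B.11), every plausible $\theta$ then has
$$|\Delta_{t+3}|\le\epsilon_n:=\exp(-e^{c\sqrt{\log n}}).$$

Write $w_j=\tilde W_{t+j}(\theta)$ and invert the three steps:
$$w_2=-2\operatorname{arsinh}\frac{w_3-\beta}{2\gamma},\qquad w_1=2\log\frac{\beta-w_2}{\gamma},\qquad w_0=\log K-2\operatorname{arsinh}\frac{w_1-\beta}{2\gamma\sqrt K}.$$
Regard these as functions of $(\theta,w_3)$ on the convex set where $\theta\in\Theta$ and $|w_3-W_{t+3}|\le1$. There $w_1=W_{t+1}+O(1)\asymp K$, and $w_1$ has bounded gradient.

The argument $x$ of the last arsinh is of order $\sqrt K$. Hence $d\operatorname{arsinh}x=\{1+O(1/K)\}\,d\log x$, and $w_0-2\log\gamma$ has gradient $O(1/K)$. For plausible $\theta$ we conclude that
$$\Delta_t=2\log(\gamma/\gamma_0)+O\{(|h|+\epsilon_n)/K\}.\tag{B.12}$$

*Step 2: a run that resets the filter.* The map
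$$f_0\circ f_0(w)=\beta-\gamma\exp(\beta/2-\gamma e^{w/2}/2)$$
has bounded range and bounded gradient in $(w,\theta)\in\mathbb R\times\Theta$. Both $f_0\circ f_0-\beta$ and its gradient are $O(e^{-w})$ as $w\to\infty$. On bounded sets, $f_y\ge cy$ for large $y$, with gradient $O(y)$.

So the run $(0,0,y,0,0)$ sends $w$ to $\beta+\varrho_y(w;\theta)$, where
$$\eta_y:=\sup_{w,\theta}(|\varrho_y|+|\nabla\varrho_y|)\to0\quad\text{as }y\to\infty.$$
If it starts at time $t$, then
$$|\Delta_{t+5}-(\beta-\beta_0)|\le2\eta_y\min(1,|\Delta_t|+|h|).\tag{B.13}$$
For fixed $y$ and $W_t\in J$, its conditional probability is bounded away from zero.

*Step 3: preparing the filter.* We claim that there are $C_0$ and $p_0>0$ with the following property. For each $\delta>0$ and any past, with conditional probability at least $p_0$, after a fixed number $O(1+\log^+(1/\delta))$ of steps we have
$$W_t\in J,\qquad\min(1,|\Delta_t|)\le C_0\delta\quad\text{for all }|h|\le\delta.\tag{B.14}$$
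If $\delta$ is bounded away from zero, one step suffices.

For small $\delta$, enter $J$ and apply a fixed resetting run. By (B.13), this makes $|\Delta|\le\delta_1$, where $\delta_1$ is as small as we like. Relabel the resulting time as 1. Put $N=\lceil\chi^{-1}\log(1/\delta)\rceil$ and $\Sigma_j=\sum_{t\le j}(\gamma_0e_{t-1}/2+\omega_t)$; the term $e_0$ is bounded because of the reset.

Apply Kolmogorov's inequality to dyadic blocks at both ends of $[1,N]$, and to the whole interval. There is a $C$, not depending on $N$ or $\delta_1$, such that with probability at least $7/8$,
$$|\Sigma_j|\le C+\chi j,\qquad|\Sigma_N-\Sigma_{N-j}|\le C+\chi j,\qquad|\Sigma_j|\le C\sqrt N\qquad(j\le N).$$
By (B.9), (B.10), and the first and third bounds,
$$|\Delta_{j+1}|\le C\delta_1e^{-2\chi j}+C\delta e^{C\sqrt N}.$$
This is below $\chi_0$ when $\delta_1$ and $\delta$ are small, so by induction (B.9) is valid throughout. The second bound then gives $|\Delta_{N+1}|\le Ce^{-2\chi N}+C\delta\le C_0\delta$. Also $W_{N+1}\in J$ with probability at least $3/4$. This proves the claim.

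*Step 4: halving the error.* Let $\delta\ge\epsilon_n$, and let $\theta$ be plausible with $|h|\le\delta$. Consider two patterns in the data.

In the first, (B.14) is followed by the resetting run and then by the run of Step 1. By (B.12) and (B.13),
$$\beta-\beta_0-2\log(\gamma/\gamma_0)=O\{(C_0+1)\eta_y\delta+\delta/\log\log n\}.$$
In the second, one zero is inserted between the two runs. Since $f_0(\beta;\theta)=\beta-\gamma e^{\beta/2}$, the same error bound then holds for
$$\beta-\beta_0-(\gamma e^{\beta/2}-\gamma_0e^{\beta_0/2})-2\log(\gamma/\gamma_0).$$
The map $\theta\mapsto(\beta-2\log\gamma,\ \gamma e^{\beta/2})$ has a Lipschitz inverse on $\Theta$. Fix $y$ large. Then, for large $n$, the occurrence of both patterns forces $|h|\le\delta/2$.

Since $\log(1/\epsilon_n)=n^{o(1)}$, each pattern fits in a block of length $\lceil n^{1/5}\rceil$. In each such block it has conditional probability at least $cn^{-1/5}$. So it is absent from the sample with probability at most $\exp(-cn^{3/5})$.

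There are $n^{o(1)}$ dyadic values of $\delta$ between $\epsilon_n$ and $2\operatorname{diam}\Theta$. By Borel–Cantelli, almost surely both patterns occur for all of them once $n$ is large. Repeated halving gives $|h|\le\epsilon_n$ for every plausible $\theta$, and in particular for $\hat\theta_n$.

**Proof of (b).** By (P1), with probability tending to one,
$$|\sqrt{Y_t}-\sqrt{\mu_t}|\le L:=\sqrt{2\log n}\quad\text{for all }t\le n.$$
Then $-2L\le e_t\le2L+L^2/\sqrt{\mu_t}$. The lower bound gives $W_t\ge-CL$. The upper bound then shows that $e_t$, $W_t$ and $\omega_t$ are all at most $B=e^{C\sqrt{\log n}}$.

Since $e^x\le1+x+x^2$ for $x\le1$, we have $E[\exp\{\min(e_t,B)/B\}|\mathcal F_{t-1}]\le\exp(B^{-2})$. Markov's inequality and a union bound show that, with probability tending to one,
$$\sum_{t=i}^je_t\le\frac{j-i+1}B+3B\log n\qquad\text{for all }i\le j\le n.$$
The same holds for $\omega_t$. By (B.10), $\Pi_{i,j}\le e^{CB\log n}$ for all $i\le j\le n$.

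Let $|h|\le e^{-B^2}$. Since $|\Delta_1|\le|h|$ and $B/\log n\to\infty$, induction in (B.9) gives $|\Delta_t|\le|h|e^{CB\log n}\le\chi_0$ for $t\le n$. Hence
$$|\ell_n(\theta)-\ell_n(\theta_0)|\le\sum_{t\le n}(Y_t+3\mu_t)|\Delta_t|\le|h|e^{CB\log n}\to0 .$$
The likelihood ratio thus tends to one in $P_{\theta_0}$-probability, uniformly over these $h$. This implies convergence in total variation. ∎
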